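\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathrm{P}}
\renewcommand{\hat}{\widehat}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sgn}{sgn}

\title{Distribution-Free Estimation of Monotone Single Index Models in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper shows that a single index model with a bounded outcome and an unknown monotone link can be estimated in polynomial time under every distribution of the covariates. The link may have jumps and flat pieces, and there is no Lipschitz, margin, norm or density condition. We reweight and center the moment condition so that the unknown level of the link drops out while monotonicity in the index is kept. A group of observations on which this orthogonal moment is small reveals the regression function at its centroid, and the centroids give linear inequalities for the index. With $n$ observations and $d$ covariates, the fitted index and link have mean absolute error $O((d\log^5 n/n)^{1/3})$. Up to logarithms, this rate is minimax in $n$, and the sample size needed for consistency is linear in $d$. We apply the result to binary choice, generalized regression and heterogeneous treatment effects.
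\end{abstract}

\section{Introduction}
\label{sec:intro}

Many models of choice, duration and censoring imply that the mean of an outcome $Y$ is a monotone function of one linear combination of the covariates,
\begin{equation}
\label{eq:model}
\E[\,Y-G_0(X'\theta_0)\mid X\,]=0,\qquad \theta_0\in\R^d,\quad G_0\text{ non-decreasing},
\end{equation}
and say nothing more about the link $G_0$. The statistical side of this model is well developed. The computational side is not. The classical estimators that use monotonicity alone search over the orderings of the sample induced by $\theta$, and there are of order $n^{2(d-1)}$ of these. The known polynomial-time methods need a Lipschitz link and a bounded index, or a special covariate distribution, or a link with two values. This leaves a basic question: can \eqref{eq:model} be estimated in polynomial time as it stands? To our knowledge this was unknown even with a sample of size an arbitrary polynomial in $d$ and the inverse accuracy. We show that it can. Our estimator $(\hat\theta,\hat G)$ is itself a monotone single index model, and for every covariate distribution and every monotone $G_0$ with values in $[0,1]$ it obeys, with high probability,
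\[
\int|\hat G(x'\hat\theta)-G_0(x'\theta_0)|\,dP_X(x)\le C\Big(\frac{d\log^5 n}{n}\Big)^{1/3},
\]
where $C$ is an absolute constant.

We reweight a monotone moment, an idea that \citet{NSS} used for a known link. They alter a single index moment, by partialling out and by reweighting, until a nuisance parameter has no first-order effect on it. They take care that monotonicity in the index survives, since this is what makes their program convex. Our moment resembles theirs, with a nuisance that they do not consider, namely the link itself. Centering the covariates within a group of observations removes the level of the link from the moment. In the direction $\theta_0$, the mean of what remains is a sum of non-negative terms, so a small moment forces the link to be nearly constant on the group. The weight of \citet{NSS} is the inverse derivative of the link, which need not exist here. We use weights that cap leverage, and these make the argument free of scale. The groups depend on the outcomes, so we randomize the moment tests and limit how much each observation can affect them. This keeps the sample size nearly linear in $d$.

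We give three applications. In the binary choice model with an unknown error distribution, we estimate the choice probabilities and nearly maximize the population rank correlation. In the generalized regression model, the fitted index is nearly sufficient for the whole conditional distribution. For heterogeneous treatment effects, machine learning estimates from a first stage enter the bound only through the square of their error.

\paragraph{Literature review.} Three bodies of work bear on the result. The first is the semiparametric theory of \eqref{eq:model}, which goes back to the likelihood estimator of \citet{Cosslett} and the rank estimator of \citet{Han}. \citet{BDJ} prove that least squares has $L_2$ rate $n^{-1/3}$ for fixed $d$ under conditions on the design, and state that they know no efficient algorithm to compute it. Ordinary linear regression recovers the direction of $\theta_0$ when the covariates are Gaussian \citep{Brillinger}. The iterative methods of \citet{Dai} and \citet{Khan} are fast, and their guarantees assume a regular link and conditions on the design. We drop both kinds of assumption.

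The second is computational learning theory, which contains the closest results. \citet{Kalai} observed that a monotone Lipschitz function of an index is correlated with a linear function, and boosted this correlation over level sets. Our first stage has the same outline, in the form it takes in multicalibration \citep{HKRR,GHKRS}. \citet{KS} introduced the Isotron. If $W$ denotes the product of the Lipschitz constant, $\|\theta_0\|_2$ and $\sup\|X\|_2$, the version of \citet{KKKS} has mean squared error $\min\{(dW^2/n)^{1/3},(W^2/n)^{1/4}\}$ up to logarithms. The agnostic results of \citet{GGKS} and \citet{HTY} also depend polynomially on such quantities, and \citet{WZDD} allow general monotone links for Gaussian covariates. Our bound does not involve $W$, which may be infinite. Even for Lipschitz links it gives mean absolute error $n^{-1/3}$, where the bound of \citet{KKKS} gives $n^{-1/6}$. A link with two values is a halfspace with random label noise. There the margin condition was removed by \citet{BFKV}, and \citet{DKT} obtained a sample size free of the bit length of the data, also under Massart noise. Both papers precondition the covariates. We do so with a variant of the weights of \citet{CLMMPS}. Using the ellipsoid method to turn a general fit into a linear one follows \citet{CKMY}.

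The third is adaptive data analysis, where differential privacy is used to prevent overfitting \citep{DFHPRR}. We borrow three devices from it. Paying only for the tests that reject is the sparse vector technique, as used by \citet{HR} and \citet{HKRR}. Keeping a separate account for each observation is due to \citet{KMS} and \citet{FZ}. Arguing through the posterior mean of the data is due to \citet{JLNRSS}. We prove the combination that we need.

Section \ref{sec:setup} defines the estimator and presents the examples. Section \ref{sec:theory} states the results, and Section \ref{sec:app} applies them. Appendix \ref{app:A} studies adaptively chosen moment tests in general. Appendices \ref{app:B} and \ref{app:C} contain the remaining proofs.

\section{Set-Up}
\label{sec:setup}

We observe $(X_i,Y_i)\in\R^d\times[0,1]$ for $i=1,\dots,n$, with $n\ge2$. The estimator begins by replacing each $Y_i$ with an independent Bernoulli$(Y_i)$ draw. This leaves $\E[Y\mid X]$ unchanged, so we treat the outcomes as binary.

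Take weights $\omega_i\ge0$, not all zero, and let $z=\sum_i\omega_iX_i/\sum_i\omega_i$ be their centroid. The moment
\begin{equation}
\label{eq:moment}
\sum_i\omega_i\,(Y_i-a)\,(X_i-z)
\end{equation}
is exactly orthogonal to the level $a$: it does not depend on $a$ at all. We may therefore evaluate it at the unknown value $a=G_0(z'\theta_0)$. Under \eqref{eq:model}, its conditional mean in the direction $\theta_0$ is then
\[
\sum_i\omega_i\,\big|G_0(X_i'\theta_0)-G_0(z'\theta_0)\big|\cdot\big|(X_i-z)'\theta_0\big|.
\]
Lemma \ref{lem:moment} shows that the link is nearly constant on the weighted sample if this sum is small relative to $\sum_i\omega_i|(X_i-z)'\theta_0|$. We can check such a bound for all directions at once. Let $H$ be the orthogonal projection of $\R^n$ onto
\[
V=\big\{\big(\omega_i(c+X_i'\theta)\big)_{i=1}^n:\ c\in\R,\ \theta\in\R^d\big\}.
\]
For every vector of residuals $r\in\R^n$,
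\begin{equation}
\label{eq:holder}
|r'v|=|(Hr)'v|\le\|Hr\|_\infty\|v\|_1\qquad\text{for all }v\in V.
\end{equation}
The $j$th column of $H$ has squared norm $H_{jj}$. So $Hr$ is insensitive to noise when all the leverages $H_{jj}$ are small.

The estimator has one tuning parameter, a resolution $\delta=2^{-S}$ with $S\ge1$ an integer. Put
\begin{equation}
\label{eq:constants}
L=\lceil\log_2n\rceil,\quad \kappa=20L,\quad \Lambda=500L,\quad \tau=\frac{\delta^2}{10^6L^3},\quad h=\frac{8(d+1)}{\tau},\quad w_s=2^s\delta\ \ (0\le s\le S).
\end{equation}
For each set $A$ of at least $h$ observations, Lemma \ref{lem:weights} constructs weights $\omega_i\in[0,1]$ from the covariates alone. They vanish outside $A$ and satisfy
\begin{equation}
\label{eq:weights}
\max_jH_{jj}\le\tau,\qquad \#\{i\in A:\omega_i<1\}<h.
\end{equation}
We write $H_A$ and $z_A$ for the corresponding projection and centroid.

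The first stage maintains a vector of fitted values $q\in[0,1]^n$ and an anchor $q^0\in[0,1]^n$. Each observation also has a \emph{grade} $l_i\in\{0,\dots,S\}$ and a counter $Q_i\ge0$. An observation of grade $l$ is fitted to accuracy $w_l$. Once the updates have used it too heavily, it moves to the next grade.

\begin{definition}[Blocks]
For $0\le l\le s<S$ and $b\in\{0,1,\dots,1/w_s\}$, the \emph{cell} $(l,s,b)$ consists of the observations with $l_i=l$ and $bw_s\le q_i<(b+1)w_s$. A \emph{block} $A$ is a cell together with a set of at least $h$ of its members. It has grade $l$, tolerance $\eta_A=w_l$, width $w_A=w_s$ and level $a_A=bw_s$.

The \emph{covering blocks} are built as follows. For each $l<S$, start with $U_{l,l}=\{i:l_i=l\}$. For $s=l,\dots,S-1$, intersect $U_{l,s}$ with each cell $(l,s,b)$. The intersections with at least $h$ members are covering blocks. Delete from $U_{l,s}$ the observations that have weight one in one of these blocks, and call the remainder $U_{l,s+1}$.
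\end{definition}

\begin{definition}[Audit]
\label{def:audit}
To \emph{audit} a block $A$, put $\eta=\eta_A$ and let $\phi$ run through the vectors $\pm H_Ae_j$, $j\in A$, in a fixed order. The test of $\phi$ \emph{fires}, using a fresh coin, with probability
\begin{equation}
\label{eq:test}
\sigma\Big(\kappa\Big[\frac{\phi'(Y-q)}{\eta}-2\Big]\Big),\qquad \sigma(u)=\frac{1}{1+e^{-u}},\quad Y=(Y_1,\dots,Y_n)'.
\end{equation}
If no test fires, the block \emph{passes}. At the first firing the audit stops and makes the following update, with $\Delta=\eta\phi/\tau$. For each $i\in A$:
\begin{enumerate}
\item replace $q_i$ by the point of $[0,1]$ nearest to $q_i+\Delta_i$, and add $\Delta_i^2$ to $Q_i$;
\item if now $(q_i-q_i^0)^2+Q_i\ge\Lambda^2\eta^2$, increase $l_i$ by one and reset $q_i=q_i^0$ and $Q_i=0$.
\end{enumerate}
\end{definition}

With high probability, a block that passes has $|G_0(z_A'\theta_0)-a_A|\le18w_A$. Its centroid therefore acts as an observation without noise. The second stage orders the centroids by the linear inequalities
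\begin{equation}
\label{eq:LP}
(z_A-z_B)'\theta\ge1\qquad\text{for blocks }A,B\text{ with }a_A-18w_A>a_B+18w_B.
\end{equation}
Given $\theta$, each cell with at least $h$ members has two \emph{extreme blocks}. They consist of the $h$ members with the smallest and the $h$ members with the largest values of $X_i'\theta$, with ties broken by $i$. We \emph{accept} $\theta$ if it satisfies those inequalities in \eqref{eq:LP} in which both blocks are extreme. Lemma \ref{lem:search} gives a deterministic search that returns either an accepted $\theta$ or at most $d+1$ inequalities from \eqref{eq:LP} that have no common solution.

An accepted $\theta$ comes with a link. Call a member of a cell \emph{interior} if the cell has at least $h$ members and the member lies in neither extreme block. Let $s_i$ be the least $s$ such that $i$ is interior in a cell $(l_i,s,b)$, and let $a_i=bw_{s_i}$ be the level of that cell. Put $s_i=S$ if there is no such cell. Define
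\begin{equation}
\label{eq:link}
G_\theta(t)=\max\Big(\{0\}\cup\{a_i-18w_{s_i}:\ s_i<S,\ X_i'\theta\le t\}\Big).
\end{equation}
This function is non-decreasing and takes values in $[0,1]$.

\begin{definition}[Centroid Estimator]
\label{def:est}
Start from $q=0$ and run $L$ \emph{phases}. A phase sets $q^0=q$ and $l_i=Q_i=0$ for all $i$, and then repeats the following \emph{sweep}. Whenever a test fires, the update is made and a new sweep begins.
\begin{enumerate}
\item Audit the covering blocks.
\item Run the search. If it returns an accepted $\theta$, the phase ends. Otherwise audit the blocks in the inequalities that it returns, and abort if they all pass.
\end{enumerate}
Abort also once $n^4$ tests have been made. Report $\hat\theta=\theta$ and $\hat G=G_\theta$ from the last phase, or $\hat\theta=0$ and $\hat G=0$ after an abort.
\end{definition}

\subsection{Examples}

\begin{example}[Binary Choice]
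\label{ex:choice}
Let $Y=1\{\varepsilon\le X'\theta_0\}$, where $\varepsilon$ is independent of $X$ and has an unknown distribution function $G_0$. Current status linear regression has this form, with the inspection time as one covariate. The law of $\varepsilon$ may have atoms. The vector $X$ may contain dummies, interactions and heavy-tailed variables, and may be collinear.
\end{example}

\begin{example}[Generalized Regression]
\label{ex:han}
As in \citet{Han}, let $Y=T(X'\theta_0,\varepsilon)$, where $\varepsilon$ is independent of $X$ and the unknown function $T$ is non-decreasing in its first argument. Ordered choice, censored regression and proportional hazards are special cases. We take $Y\in[0,1]$, which can be arranged by a fixed increasing transformation.
\end{example}

\begin{example}[Heterogeneous Treatment Effects]
\label{ex:te}
We observe controls $Z$ that include $X$, a binary treatment $D$ and an outcome $O=O(D)$. The potential outcomes $O(0),O(1)\in[0,1]$ are independent of $D$ given $Z$. The effect is $\E[O(1)-O(0)\mid X]=T_0(X'\theta_0)$ for an unknown non-decreasing $T_0:\R\to[-1,1]$. The propensity score $e(Z)=\Pr(D=1\mid Z)$ and the regressions $m_j(Z)=\E[O(j)\mid Z]$ are further nuisance functions.
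\end{example}

\subsection{Remarks}

\begin{remark}[What is estimated]
Without further conditions $\theta_0$ is not identified, even up to scale, so we measure the error of the regression function. Our bound implies that $\inf_G\int|G(x'\hat\theta)-G_0(x'\theta_0)|\,dP_X(x)$ is small. An identification condition that bounds this quantity from below turns it into a rate for the direction of $\hat\theta$.
\end{remark}

\begin{remark}[Model of computation]
Running time is measured in bit operations on rational data. The error bounds do not depend on the bit length, and they hold for real data too. We have not optimized the constants in \eqref{eq:constants}, which are too large for practical use.
\end{remark}

\section{Theoretical results}
\label{sec:theory}

\paragraph{Notation.} The letters $C$ and $c$ denote positive absolute constants. Vector norms are not normalized by $n$. We write $\mu(x)=\E[Y\mid X=x]$, $f_0(x)=G_0(x'\theta_0)$, $\hat f(x)=\hat G(x'\hat\theta)$ and $p_i=f_0(X_i)$. For a function $f$, we put $\|f\|_{n}=n^{-1}\sum_i|f(X_i)|$ and $\|f\|_{P}=\int|f|\,dP_X$.

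\begin{assumption}[Monotone single index]
\label{ass:model}
The pairs $(X_i,Y_i)\in\R^d\times[0,1]$ are i.i.d. For some $\theta_0\in\R^d$, some non-decreasing $G_0:\R\to[0,1]$ and some $\zeta\ge0$,
\[
|\mu(X)-G_0(X'\theta_0)|\le\zeta\quad\text{almost surely}.
\]
\end{assumption}

The model \eqref{eq:model} is the case $\zeta=0$. A positive $\zeta$ allows for the bias of an estimated outcome, as in Example \ref{ex:te}.

\begin{assumption}[Resolution]
\label{ass:tuning}
The resolution $\delta=2^{-S}\le1/2$ satisfies $\delta\ge\max\{\zeta,(dL^5/n)^{1/3}\}$.
\end{assumption}

The smallest such $\delta$ is at most twice the maximum on the right. If there is none, the maximum exceeds $1/2$ and every estimator with values in $[0,1]$ has error at most twice the maximum. Assumption \ref{ass:tuning} implies $n\ge8dL^5$, $L\ge3$, $S\le L$ and $\delta\ge1/n$.

The first lemma explains why the link needs no regularity.

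\begin{lemma}[Orthogonal Moment]
\label{lem:moment}
Let $\omega$, $z$ and $V$ be as in Section \ref{sec:setup}. Suppose that $a\in\R$ and $\epsilon\ge0$ satisfy $|\sum_i(p_i-a)v_i|\le\epsilon\|v\|_1$ for all $v\in V$. Then
\[
\sum_i\omega_i|p_i-f_0(z)|\le2\epsilon\sum_i\omega_i\qquad\text{and}\qquad|f_0(z)-a|\le3\epsilon.
\]
\end{lemma}

\begin{proof}
Put $t_i=(X_i-z)'\theta_0$ and $g_i=|p_i-f_0(z)|$. The vector $v=(\omega_it_i)_i$ lies in $V$ and sums to zero. Its positive and negative parts therefore have the same total, say $\nu$. Since $g_i=0$ when $t_i=0$, the first claim is clear if $\nu=0$. Suppose $\nu>0$. Because $v$ sums to zero and $G_0$ is monotone,
\[
\sum_i\omega_ig_i|t_i|=\sum_i(p_i-f_0(z))v_i=\sum_i(p_i-a)v_i\le2\epsilon\nu.
\]
Let $I$ be either $\{i:t_i>0\}$ or $\{i:t_i<0\}$. On $I$, the number $g_i$ is a non-decreasing function of $|t_i|$. Chebyshev's sum inequality gives
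\[
\Big(\sum_{i\in I}\omega_ig_i\Big)\nu=\Big(\sum_{i\in I}\omega_ig_i\Big)\Big(\sum_{i\in I}\omega_i|t_i|\Big)\le\Big(\sum_{i\in I}\omega_i\Big)\Big(\sum_{i\in I}\omega_ig_i|t_i|\Big)\le2\epsilon\nu\sum_{i\in I}\omega_i.
\]
Dividing by $\nu$ and adding the two cases proves the first claim. In particular, the weighted mean of the $p_i$ is within $2\epsilon$ of $f_0(z)$. The choice $v=\omega$ shows that it is within $\epsilon$ of $a$.
\end{proof}

The second lemma is the only place where the noise enters. It says that the estimator behaves as if the outcomes were equal to a vector that is uniformly close to the regression function.

\begin{lemma}[Validity of the Audits]
\label{lem:valid}
Suppose Assumptions \ref{ass:model} and \ref{ass:tuning} hold. With probability at least $1-2n^{-3}$, conditionally on the covariates, there is a vector $\pi\in[0,1]^n$ with $\|\pi-p\|_\infty\le2\delta$ such that every test made in Definition \ref{def:est} satisfies
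\begin{equation}
\label{eq:valid}
\phi'(\pi-q)\ge\eta\ \text{ if it fires},\qquad \phi'(\pi-q)\le3\eta\ \text{ if it does not}.
\end{equation}
Here $q$ is the vector of fitted values at the time of the test.
\end{lemma}

\begin{theorem}[Centroid Estimator]
\label{thm:main}
Suppose Assumptions \ref{ass:model} and \ref{ass:tuning} hold. With probability at least $1-2n^{-2}$,
\[
\|\hat f-f_0\|_n\le C\delta\qquad\text{and}\qquad\|\hat f-f_0\|_P\le C\delta.
\]
For rational data, the estimator is computed in time polynomial in the length of the input.
\end{theorem}

With the smallest allowed resolution, Theorem \ref{thm:main} gives the error $O\big(\zeta+(d\log^5n/n)^{1/3}\big)$. The misspecification $\zeta$ is not multiplied by any function of $d$. It also need not be known. Let $\hat f_\delta$ be the estimator at a dyadic resolution $\delta\ge(dL^5/n)^{1/3}$, and choose the least $\delta$ such that $\|\hat f_\delta-\hat f_{\delta'}\|_n\le2C\delta'$ for all larger $\delta'$. If $\delta_*$ is the least resolution allowed by Assumption \ref{ass:tuning}, then $\delta_*$ meets this condition with probability at least $1-2Ln^{-2}$. On that event the chosen fit has in-sample error at most $3C\delta_*$, and the uniform bound \eqref{eq:VC} carries this over to $\|\cdot\|_P$.

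For comparison we record a standard lower bound, which applies whatever the running time.

\begin{theorem}[Lower Bound]
\label{thm:lower}
Let $1\le d\le n$. For every estimator $\tilde f$ there is a distribution that obeys Assumption \ref{ass:model} with $\zeta=0$ and for which $\E\|\tilde f-f_0\|_P\ge c\,(n^{-1/3}+\sqrt{d/n})$.
\end{theorem}

Up to logarithms, Theorem \ref{thm:main} is thus optimal in $n$ for each $d$, and optimal in $d$ for each accuracy. We do not determine the best polynomial-time rate when $d$ grows and the accuracy shrinks together: a gap remains between $(d/n)^{1/3}$ and $n^{-1/3}+\sqrt{d/n}$. Nor do we claim optimality in mean squared error, for which Theorem \ref{thm:main} gives the bound $C\delta$.

\section{Applications}
\label{sec:app}

In each application $\delta$ obeys Assumption \ref{ass:tuning}, with $\zeta=0$ in the first two. Expectations in the statements are over new observations, with the estimator held fixed.

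\subsection{Binary Choice}

In Example \ref{ex:choice}, let $(\tilde X,\tilde Y)$ be an independent copy of $(X,Y)$. The population rank correlation of \citet{Han}, in Kendall's form, is
\[
R(\theta)=\E\big[(Y-\tilde Y)\sgn\big((X-\tilde X)'\theta\big)\big].
\]

\begin{corollary}[Binary Choice]
\label{cor:choice}
For all distributions of $X$ and $\varepsilon$, with probability at least $1-2n^{-2}$,
\[
\E\big|\hat G(X'\hat\theta)-\Pr(Y=1\mid X)\big|\le C\delta\qquad\text{and}\qquad R(\hat\theta)\ge\sup_\theta R(\theta)-C\delta.
\]
\end{corollary}

\subsection{Generalized Regression}

In Example \ref{ex:han}, write $\mathcal L(Y\mid\cdot)$ for a conditional law and $W_1$ for the Wasserstein distance of order one.

\begin{corollary}[Generalized Regression]
\label{cor:han}
For all $T$ and all distributions of $X$ and $\varepsilon$, with probability at least $1-2n^{-2}$,
\[
\E\,W_1\big(\mathcal L(Y\mid X),\ \mathcal L(Y\mid X'\hat\theta)\big)\le C\delta.
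\]
\end{corollary}

\subsection{Heterogeneous Treatment Effects}

\begin{assumption}[First stage for Example \ref{ex:te}]
\label{ass:te}
An independent sample yields estimates $\hat m_0,\hat m_1$ with values in $[0,1]$ and $\hat e$ with values in $[\underline e,1-\underline e]$, where $\underline e>0$. With probability at least $1-\alpha_n$, each of the three is within $g_n$ of its target in the supremum norm.
\end{assumption}

We use the doubly robust score of \citet{RRZ},
\[
\Psi=\hat m_1(Z)-\hat m_0(Z)+\frac{D(O-\hat m_1(Z))}{\hat e(Z)}-\frac{(1-D)(O-\hat m_0(Z))}{1-\hat e(Z)}.
\]
Apply Definition \ref{def:est} to $Y=1/2+\underline e\,\Psi/4$, and put $\hat T=(4\hat G-2)/\underline e$.

\begin{corollary}[Heterogeneous Treatment Effects]
\label{cor:te}
Suppose Assumption \ref{ass:te} holds, and Assumption \ref{ass:tuning} holds with $\zeta=g_n^2$. With probability at least $1-\alpha_n-2n^{-2}$,
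\[
\E\big|\hat T(X'\hat\theta)-T_0(X'\theta_0)\big|\le C\delta/\underline e.
\]
\end{corollary}

If $g_n\le(d/n)^{1/6}$, this is the bound that we would obtain with known $e$, $m_0$ and $m_1$.

\appendix

\section{General Theory of Adaptive Moment Tests}
\label{app:A}

This appendix does not use the single index structure. Let $Y_1,\dots,Y_n$ be independent Bernoulli variables with means $\mu_1,\dots,\mu_n$. Let $n\ge8$ and $1/n\le\delta\le1$, and take $L$ and $\kappa$ from \eqref{eq:constants}. A procedure makes at most $n^4$ tests. Each test is a triple $(\phi,q,\eta)$ with $\|\phi\|_2\le1$, $q\in[0,1]^n$ and $\delta\le\eta\le1$, and it fires with probability \eqref{eq:test}. The next triple and the decision to stop are deterministic functions of the outcomes of the earlier tests. The \emph{transcript} $\mathcal T$ is the list of all outcomes.

\begin{assumption}[Limited influence]
\label{ass:influence}
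For every $i$ and every possible transcript,
\[
\max_{\text{all tests}}\frac{\kappa|\phi_i|}{\eta}\le\frac{\delta}{500L},\qquad\sum_{\text{tests that fire}}\Big(\frac{\kappa\phi_i}{\eta}\Big)^2\le\frac{2\delta^2}{10^4L}.
\]
\end{assumption}

\begin{theorem}[Adaptive Moment Tests]
\label{thm:adaptive}
Suppose Assumption \ref{ass:influence} holds, and let $\pi=\E[Y\mid\mathcal T]$. With probability at least $1-2n^{-3}$, we have $\max_i|\pi_i-\mu_i|\le\delta$ and every test satisfies \eqref{eq:valid}.
\end{theorem}

The proof rests on the following lemma, in which $\Pr_y$ is the law of the transcript when $Y=y$.

\begin{lemma}[Changing One Outcome]
\label{lem:stable}
Suppose Assumption \ref{ass:influence} holds. If $y,\tilde y\in\{0,1\}^n$ differ in at most one coordinate, then every set $\mathcal S$ of transcripts satisfies $\Pr_y(\mathcal S)\le(1+\delta/2)\Pr_{\tilde y}(\mathcal S)+n^{-10}$.
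\end{lemma}

\begin{proof}
\textbf{Step 1.} Put $\lambda=100L/\delta\ge1$, and let $i$ be the coordinate in question. Fix the outcomes of the earlier tests. The next test fires with probability $a=\sigma(u)$ under $y$ and $\sigma(u+s)$ under $\tilde y$, where $|s|\le\kappa|\phi_i|/\eta$. Hence $\lambda|s|\le1/5$. Let $o\in\{0,1\}$ indicate firing. The log likelihood ratio of this outcome is
\[
\xi=-os+\log\big(1+a(e^s-1)\big)\le-os+a(s+s^2).
\]
Put $x=\lambda s+5\lambda^2s^2$, so that $|x|\le2\lambda|s|\le1$ and $e^{-x}-1\le-x+x^2$. Under $y$,
\begin{align*}
\E\,e^{\lambda\xi-5\lambda^2s^2o}&\le e^{\lambda a(s+s^2)}\big(1+a(e^{-x}-1)\big)\\
&\le\exp\big(a[\lambda s+\lambda s^2-x+x^2]\big)\le\exp\big(a[\lambda-\lambda^2]s^2\big)\le1.
\end{align*}

\textbf{Step 2.} Let $\rho=\Pr_y(\mathcal T)/\Pr_{\tilde y}(\mathcal T)$. By Step 1, the running product of the factors $e^{\lambda\xi-5\lambda^2s^2o}$ is a supermartingale under $y$. Assumption \ref{ass:influence} bounds the sum of the terms $5\lambda^2s^2o$ by $10L$. Thus $\E_y\rho^\lambda\le e^{10L}$, and Markov's inequality gives
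\[
\Pr_y(\rho>e^{\delta/5})\le e^{10L-20L}\le n^{-10}.
\]
The claim follows because $e^{\delta/5}\le1+\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:adaptive}]
\textbf{Step 1.} Fix $i$, and let $\Pr^1$ be the law of the transcript when $Y_i$ is replaced by $1$. Averaging Lemma \ref{lem:stable} over $\tilde y=Y$ gives $\Pr^1(\mathcal S)\le(1+\delta/2)\Pr(\mathcal S)+n^{-10}$. The event $\mathcal S=\{\pi_i>\mu_i+\delta\}$ is determined by the transcript. By independence of the outcomes,
\[
(\mu_i+\delta)\Pr(\mathcal S)\le\E[\pi_i1_{\mathcal S}]=\E[Y_i1_{\mathcal S}]=\mu_i\Pr^1(\mathcal S)\le(\mu_i+\delta/2)\Pr(\mathcal S)+n^{-10}.
\]
So $\Pr(\mathcal S)\le2n^{-9}$. The same argument applies to $1-Y_i$. Hence $\max_i|\pi_i-\mu_i|\le\delta$ outside an event of probability at most $4n^{-8}$.

\textbf{Step 2.} Call a test \emph{wrong} if it fires while $\phi'(Y-q)<3\eta/2$, or fails to fire while $\phi'(Y-q)>5\eta/2$. Given $Y$ and the past, a test is wrong with probability at most $e^{-\kappa/2}\le n^{-10}$. So the event $\mathcal W$ that some test is wrong has probability at most $n^{-6}$. By Markov's inequality, $\Pr(\mathcal W\mid\mathcal T)\le n^{-3}$ outside an event of probability at most $n^{-3}$.

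Fix a transcript with $\Pr(\mathcal W\mid\mathcal T)\le n^{-3}$. It determines all the triples, and $|\phi'(Y-q)|\le\sqrt n$ always. Take expectations given $\mathcal T$. A test that fires has $\phi'(\pi-q)\ge3\eta/2-n^{-3}(\sqrt n+2)$, and a test that does not has $\phi'(\pi-q)\le5\eta/2+n^{-3}\sqrt n$. Since $n^{-3}(\sqrt n+2)\le1/(2n)\le\eta/2$, we obtain \eqref{eq:valid}. Finally, $4n^{-8}+n^{-3}\le2n^{-3}$.
\end{proof}

\section{Proofs of Section 3}
\label{app:B}

We first construct the weights and the search, and then prove Lemma \ref{lem:valid} from Theorem \ref{thm:adaptive}. The analysis of a phase is then deterministic.

\citet{CLMMPS} showed that leverages can be capped by lowering few weights, and Step 2 of the next proof is their counting argument. To make the construction terminate we use the matroid partition theorem \citetext{\citealp{Edmonds}; \citealp[Chapter 42]{Schrijver}}. For a finite family of vectors indexed by $A$, it states that the largest total size of $k$ disjoint linearly independent subfamilies equals
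\begin{equation}
\label{eq:edmonds}
\min_{A_0\subseteq A}\big\{|A\setminus A_0|+k\rank(A_0)\big\}.
\end{equation}
For rational vectors a minimizer can be found in polynomial time.

\begin{lemma}[Weights]
\label{lem:weights}
For every set $A$ of at least $h$ observations there are weights in $[0,1]$ that vanish outside $A$ and satisfy \eqref{eq:weights}. For rational data they can be computed in polynomial time.
\end{lemma}

\begin{proof}
\textbf{Step 1.} Apply \eqref{eq:edmonds} to the vectors $x_i=(1,X_i')'$ with $k=4/\tau$, and let $A_0$ be a minimizer. The minimum is at most $k(d+1)=h/2$, so $|A\setminus A_0|\le h/2$. If $I_1,\dots,I_k$ are optimal subfamilies, then
\[
\sum_j|I_j|\le|A\setminus A_0|+\sum_j|I_j\cap A_0|\le|A\setminus A_0|+k\rank(A_0),
\]
and equality holds throughout. So the sets $I_j\cap A_0$ are $k$ disjoint bases of the span of $A_0$. Give weight one to $A_0$ and zero to all other observations. Keep $\rank(A_0)$ coordinates of the $x_i$ that determine the others on this span. Then $M=\sum_i\omega_i^2x_ix_i'$ is invertible and $H_{ii}=\omega_i^2x_i'M^{-1}x_i$.

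\textbf{Step 2.} While some $H_{ii}$ exceeds $\tau$, halve the first such $\omega_i$. This decreases $M$ in the positive semidefinite order. So $H_{ii}$ stays above $\tau/4$ and no other leverage falls. Every observation that has been halved thus has leverage above $\tau/4$. The leverages sum to at most $d+1$, so there are fewer than $4(d+1)/\tau=h/2$ such observations. If the procedure stops, \eqref{eq:weights} holds.

\textbf{Step 3.} A halving multiplies $\det M$ by $1-3H_{ii}/4\le e^{-3\tau/4}$. After $N$ halvings, one of the $k$ bases, say $J$, has received at most $N/k$ of them. Writing $M_0$ for the initial matrix, we get
\[
e^{-3\tau N/4}\det M_0\ge\det M\ge4^{-N/k}\det\sum_{i\in J}x_ix_i'\ge e^{-\tau N/2}\det\sum_{i\in J}x_ix_i'.
\]
Hence $N\le(4/\tau)\max_J\log(\det M_0/\det\sum_{i\in J}x_ix_i')$, which is finite. For rational data it is polynomial in the input length, because $4/\tau\le h\le n$ and the determinants are positive rationals of polynomial length.
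\end{proof}

For the search we use the ellipsoid method in the form of \citet[Theorem 6.4.1]{GLS}. Suppose a polyhedron is defined by rational inequalities of known bounded length and is given by a separation oracle. Then a deterministic algorithm finds a point of it, or declares it empty, in time polynomial in the dimension and that bound.

\begin{lemma}[Search]
\label{lem:search}
A deterministic procedure returns either an accepted $\theta$ or at most $d+1$ inequalities from \eqref{eq:LP} that have no common solution. For rational data it runs in polynomial time.
\end{lemma}

\begin{proof}
The system \eqref{eq:LP} is finite, and each of its solutions is accepted. If it has none, Helly's theorem gives an infeasible subsystem of size at most $d+1$. This settles the first claim.

For rational data, Lemma \ref{lem:weights} bounds the lengths of all the inequalities by one polynomial. At most $nS$ cells are non-empty. So, given $\theta$, we can in polynomial time either accept it or find an inequality that it violates. Run the ellipsoid method with these answers. Stop if a query is accepted, or if a returned inequality has $z_A=z_B$ and so is infeasible by itself. Otherwise the answers agree with a separation oracle for the full system, and also with one for the subsystem of the inequalities returned. If the method outputs a point, that point solves the full system and is accepted. If it declares emptiness, the returned subsystem is infeasible. By linear programming, delete inequalities from it one at a time for as long as it stays infeasible. By Helly's theorem, at most $d+1$ remain.
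\end{proof}

Since $H_A$ is a projection with diagonal at most $\tau$, every test vector satisfies
\begin{equation}
\label{eq:phi}
\|\phi\|_2^2\le\tau,\qquad\|\phi\|_\infty\le\tau,\qquad\text{and so}\qquad\|\Delta\|_2^2\le\eta^2/\tau,\qquad\|\Delta\|_\infty\le\eta.
\end{equation}
Between updates, Definition \ref{def:audit} keeps
\begin{equation}
\label{eq:invariant}
(q_i-q_i^0)^2+Q_i<\Lambda^2w_{l_i}^2\qquad\text{for all }i.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:valid}]
Condition on the covariates. The estimator reads the binary outcomes only through the tests, so it is a procedure of the kind studied in Appendix \ref{app:A}, with $\mu_i=\mu(X_i)$. We verify Assumption \ref{ass:influence}. By \eqref{eq:phi}, $\kappa|\phi_i|/\eta\le\kappa\tau/\delta\le\delta/(500L)$.

For a test that fires, $\kappa\phi_i/\eta=\kappa\tau\Delta_i/\eta^2$, and $\Delta_i=0$ unless $i$ has the grade of the block. Within a phase, observation $i$ passes through each grade at most once. By \eqref{eq:phi} and \eqref{eq:invariant}, the sum of $\Delta_i^2$ during its stay in grade $l$ is at most $(\Lambda^2+1)w_l^2$. Summing over the grades and the $L$ phases, and using $\kappa\Lambda\tau/\delta=\delta/(100L)$, we find
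\[
\sum_{\text{tests that fire}}\Big(\frac{\kappa\phi_i}{\eta}\Big)^2\le L\sum_{l<S}\frac{\kappa^2\tau^2(\Lambda^2+1)}{w_l^2}\le2L\Big(\frac{\kappa\Lambda\tau}{\delta}\Big)^2=\frac{2\delta^2}{10^4L}.
\]
Theorem \ref{thm:adaptive} applies, and $|\pi_i-p_i|\le\delta+\zeta\le2\delta$.
\end{proof}

Let $\mathcal E$ be the event of Lemma \ref{lem:valid}. The next three lemmas hold on $\mathcal E$.

\begin{lemma}[Blocks That Pass]
\label{lem:pass}
If a block $A$ with weights $\omega$ passes its audit, then
\[
|f_0(z_A)-a_A|\le18w_A\qquad\text{and}\qquad\sum_{i\in A}\omega_i|p_i-q_i|\le31w_A|A|.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:valid}, $\|H_A(\pi-q)\|_\infty\le3\eta_A$. On $A$ we have $|q_i-a_A|\le w_A$ and $|p_i-\pi_i|\le2\delta$. Also $\delta\le\eta_A\le w_A$. By \eqref{eq:holder}, every $v\in V$ satisfies
\[
\Big|\sum_i(p_i-a_A)v_i\Big|\le(2\delta+3\eta_A+w_A)\|v\|_1\le6w_A\|v\|_1.
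\]
Lemma \ref{lem:moment} with $\epsilon=6w_A$ gives the first claim. It gives the second through $|p_i-q_i|\le|p_i-f_0(z_A)|+18w_A+w_A$.
\end{proof}

\begin{lemma}[Firings and Grades]
\label{lem:grades}
Fix a phase and put $E=\|q^0-\pi\|_1$. At any time in the phase, at most $n$ tests of each grade have fired, and
\[
\sum_iw_{l_i}\le n\delta+E/62.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1.} Fix $l<S$, put $\eta=w_l$, and let $F$ be the number of firings in blocks of grade $l$ so far in the phase. At each of them $\Delta'(\pi-q)\ge\eta^2/\tau\ge\|\Delta\|_2^2$, by \eqref{eq:valid} and \eqref{eq:phi}. Hence
\[
\|q+\Delta-\pi\|_2^2\le\|q-\pi\|_2^2-\eta^2/\tau.
\]
Projecting onto $[0,1]^n$ does not increase the distance to $\pi$.

Let $I$ be the set of observations that have held grade $l$ in this phase. Each entered the grade with $(q_i,Q_i)=(q_i^0,0)$. Let $(q_i^*,Q_i^*)$ be the current values if $i$ still has grade $l$, and the values just before the reset otherwise. Only the $F$ updates act on observations of grade $l$. Adding up their effects gives
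\begin{equation}
\label{eq:potential}
\sum_{i\in I}Q_i^*\le\frac{F\eta^2}{\tau}\le\sum_{i\in I}\big[(q_i^0-\pi_i)^2-(q_i^*-\pi_i)^2\big].
\end{equation}
The right side is at most $n$ and $\tau\le\eta^2$. So $F\le n$.

\textbf{Step 2.} By \eqref{eq:phi} and \eqref{eq:invariant}, $|q_i^*-q_i^0|\le(\Lambda+1)\eta\le2\Lambda\eta$. Expanding the squares in \eqref{eq:potential} gives
\[
\sum_{i\in I}\big[(q_i^*-q_i^0)^2+Q_i^*\big]\le2\sum_{i\in I}(q_i^*-q_i^0)(\pi_i-q_i^0)\le4\Lambda\eta E.
\]
Each observation that has left grade $l$ contributes at least $\Lambda^2\eta^2$ on the left. So at most $4E/(\Lambda\eta)$ observations have grade $l+1$, and they contribute at most $8E/\Lambda$ to $\sum_iw_{l_i}$. Grade zero contributes at most $n\delta$. Finally, $8S/\Lambda\le8/500\le1/62$.
\end{proof}

\begin{lemma}[End of a Phase]
\label{lem:end}
Suppose a phase ends with an accepted $\theta$, and put $\Gamma=\sum_iw_{l_i}+6hL^2$. Then
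\[
\|q-p\|_1\le31\,\Gamma\qquad\text{and}\qquad\sum_i|G_\theta(X_i'\theta)-q_i|\le19\,\Gamma.
\]
\end{lemma}

\begin{proof}
We use two counts. There are at most $L^2$ pairs $(l,s)$ with $0\le l<s\le S$. For each such pair, the number of cells $(l,s-1,b)$ is $1/w_{s-1}+1\le3/w_s$.

\textbf{Step 1.} No test fired in the last sweep, so all covering blocks of the final state passed. By Lemma \ref{lem:pass}, the sum of $|p_i-q_i|$ over $U_{l,s}\setminus U_{l,s+1}$ is at most $31w_s|U_{l,s}|$. On $U_{l,S}$ and on grade $S$ we use $|p_i-q_i|\le1=w_S$. Hence
\[
\|q-p\|_1\le31\Big(\sum_iw_{l_i}+\sum_{l<s\le S}w_s|U_{l,s}|\Big).
\]
For $s>l$, each cell $(l,s-1,b)$ leaves fewer than $h$ observations in $U_{l,s}$. Indeed, either its intersection with $U_{l,s-1}$ has fewer than $h$ members or \eqref{eq:weights} applies. So $w_s|U_{l,s}|\le3h$, which proves the first bound.

\textbf{Step 2.} Take $i$ and $j$ with $s_i,s_j<S$ and $a_i-18w_{s_i}>a_j+18w_{s_j}$. Let $A$ be the lower extreme block of the cell that defines $a_i$, and $B$ the upper extreme block of the cell that defines $a_j$. A centroid is a convex combination of the members of its block. Since $i$ and $j$ are interior and $\theta$ is accepted,
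\[
X_i'\theta\ge z_A'\theta>z_B'\theta\ge X_j'\theta.
\]
So such an $i$ does not enter the maximum that defines $G_\theta(X_j'\theta)$, while $j$ itself does. As $a_j\ge0$, this gives $|G_\theta(X_j'\theta)-a_j|\le18w_{s_j}$. Therefore
\[
|G_\theta(X_j'\theta)-q_j|\le19w_{s_j},
\]
and this also holds when $s_j=S$. An observation of grade $l$ with $s_j=s>l$ is not interior in its cell $(l,s-1,b)$. Each cell has at most $2h$ members that are not interior. So there are at most $6h/w_s$ such observations, and $\sum_jw_{s_j}\le\Gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\textbf{Step 1.} On $\mathcal E$ the estimator does not abort. Suppose the search returns an infeasible subsystem and all its blocks pass. For each of its inequalities, Lemma \ref{lem:pass} gives
\[
G_0(z_A'\theta_0)\ge a_A-18w_A>a_B+18w_B\ge G_0(z_B'\theta_0).
\]
By monotonicity, $(z_A-z_B)'\theta_0>0$. A large multiple of $\theta_0$ then solves the subsystem, which is a contradiction.

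By Lemma \ref{lem:grades}, a phase has at most $nS+1\le2nL$ sweeps. Covering blocks of the same width are disjoint, so a sweep audits at most $nS+2(d+1)\le2nL$ blocks. An audit makes at most $2n$ tests. The total is at most $8n^3L^3$, which is less than $n^4$ because $n\ge8L^5$ and $L\ge3$.

\textbf{Step 2.} We bound the in-sample error on $\mathcal E$. By \eqref{eq:constants} and Assumption \ref{ass:tuning}, $hL^2\le CdL^5/\delta^2\le Cn\delta$. Let $E_k=\|q-\pi\|_1$ at the end of phase $k$, so that $E_0\le n$, and let $\Gamma_k$ be the value of $\Gamma$ at that time. Lemmas \ref{lem:grades} and \ref{lem:end} give
\[
\Gamma_k\le E_{k-1}/62+Cn\delta,\qquad E_k\le31\Gamma_k+2n\delta\le E_{k-1}/2+Cn\delta.
\]
Since $2^{-L}n\le1\le n\delta$, it follows that $E_{L-1}\le Cn\delta$ and $\Gamma_L\le Cn\delta$. By Lemma \ref{lem:end}, $\|\hat f-f_0\|_n\le50\Gamma_L/n\le C\delta$.

\textbf{Step 3.} We pass to the population. Let $f(x)=G(x'\theta)$ with $G:\R\to[0,1]$ non-decreasing. Then
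\[
|f(x)-f_0(x)|=\int_0^11\big\{x\in\{f>a\}\,\triangle\,\{f_0>a\}\big\}\,da.
\]
Each of the two level sets is an open or closed halfspace, the empty set or $\R^d$. Their symmetric differences form a class of VC dimension at most $Cd$. By the inequality of \citet{VC}, with probability at least $1-n^{-2}$ the empirical and true probabilities of all sets in this class differ by at most $C\sqrt{dL/n}$. Integrating over $a$ gives
\begin{equation}
\label{eq:VC}
\sup_{\theta,G}\big|\,\|f-f_0\|_P-\|f-f_0\|_n\big|\le C\sqrt{dL/n}\le C\delta.
\end{equation}

\textbf{Step 4.} We bound the running time. Every sweep makes a test or ends a phase, so there are at most $n^4+L$ sweeps on every run. The weights, projections and centroids depend only on subsets of the covariates, and have polynomial length by Lemma \ref{lem:weights}. Each $q_i$ and $Q_i$ is a sum of at most $n^4+1$ rationals of polynomial length. With Lemma \ref{lem:search}, each sweep therefore takes polynomial time. At most $n+n^4$ coins are tossed. Computing each probability to accuracy $n^{-8}$ changes the law of the output by at most $2n^{-4}$ in total variation. The total probability of failure is at most $2n^{-3}+n^{-2}+2n^{-4}\le2n^{-2}$.
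\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $X$ be uniform on $K$ points $x_1,\dots,x_K$. For $u\in\{0,1\}^K$, let $Y$ be binary with $\mu(x_j)=b_j+\gamma u_j\in[1/4,3/4]$, where $\gamma\le\sqrt{K/n}/4$. Changing one $u_j$ changes the law of the sample by at most $16n\gamma^2/(3K)\le1/3$ in Kullback--Leibler divergence. By Pinsker's inequality, the change in total variation is at most $1/2$. The expected errors $\E|\tilde f(x_j)-\mu(x_j)|$ under the two laws thus sum to at least $\gamma/2$. Averaging over $j$ and $u$ shows that some $u$ has risk at least $\gamma/4$.

We make two choices that obey \eqref{eq:model} for every $u$. The first is $K=d$, $x_j=e_j$, $\theta_0=u$, $b_j=1/2$ and $\gamma=\sqrt{d/n}/4$. The second is $K=\lceil n^{1/3}\rceil$, $x_j=je_1$, $\theta_0=e_1$, $\gamma=1/(4K)$ and $b_j=1/4+(j-1)\gamma$. Take the one with the larger $\gamma$.
\end{proof}

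\section{Proofs of Section 4}
\label{app:C}

\begin{proof}[Proof of Corollary \ref{cor:choice}]
Here $\Pr(Y=1\mid X)=f_0(X)$, so the first bound is Theorem \ref{thm:main}. For every $\theta$,
\[
R(\theta)=\E\big[(f_0(X)-f_0(\tilde X))\sgn((X-\tilde X)'\theta)\big]\le\E|f_0(X)-f_0(\tilde X)|.
\]
At $\theta=\hat\theta$, replace $f_0$ by $\hat f$ and use the monotonicity of $\hat G$. This gives
\[
R(\hat\theta)\ge\E|\hat f(X)-\hat f(\tilde X)|-2\|\hat f-f_0\|_P\ge\E|f_0(X)-f_0(\tilde X)|-4\|\hat f-f_0\|_P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:han}]
Assumption \ref{ass:model} holds with $G_0(t)=\E\,T(t,\varepsilon)$ and $\zeta=0$. Couple the outcomes at $x$ and $\tilde x$ through the same $\varepsilon$. Their difference has constant sign, so
\[
W_1\big(\mathcal L(Y\mid X=x),\mathcal L(Y\mid X=\tilde x)\big)\le|f_0(x)-f_0(\tilde x)|.
\]
Let $\tilde X$ be a conditionally independent copy of $X$ given $X'\hat\theta$. By convexity of $W_1$, the quantity in the corollary is at most $\E|f_0(X)-f_0(\tilde X)|$. Since $\hat f(X)=\hat f(\tilde X)$, this is at most $2\|\hat f-f_0\|_P$, and Theorem \ref{thm:main} applies.
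\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:te}]
Condition on an auxiliary sample for which the bounds in Assumption \ref{ass:te} hold. Since $|\Psi|\le2/\underline e$, we have $Y\in[0,1]$. Suppressing the argument $Z$,
\[
\E[\Psi\mid Z]-(m_1-m_0)=(e-\hat e)\Big(\frac{m_1-\hat m_1}{\hat e}+\frac{m_0-\hat m_0}{1-\hat e}\Big),
\]
which is at most $2g_n^2/\underline e$ in absolute value. Taking expectations given $X$ verifies Assumption \ref{ass:model} with $G_0=1/2+\underline e\,T_0/4$ and $\zeta=g_n^2$. Multiply the bound of Theorem \ref{thm:main} by $4/\underline e$.
\end{proof}

\end{document}
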